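\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Main}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\LL{\mathbb L}
\newcommand\T{\mathsf T}
\newcommand\ft{\mathfrak t}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}
\newcommand\bE{\overline E}
\newcommand\one{\mathbf 1}
\newcommand\vir{\mathrm{vir}}
\newcommand\red{\mathrm{red}}
\newcommand\spe{\mathrm{sp}}
\newcommand\loc{\operatorname{loc}}
\newcommand\Eu{\operatorname{Eu}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
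\newcommand\Sym{\operatorname{Sym}}

\begin{document}

\title[Projective completions and virtual localisation]{Behrend functions on projective completions and virtual localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C^*$ act on a quasi-projective scheme with a symmetric obstruction theory, scaling the symmetric form with weight $w$. We compute both the torus and the cosection localisation of the virtual cycle from the Behrend function, on a two-sided projective completion of the normal sheaf of the fixed locus. They are the values at $w$ and at $0$ of one polynomial. The formula holds for every linearised action and gives all powers of the equivariant parameter. For $(-1)$-shifted cotangent bundles, its constant term recovers Oh's comparison theorem.

We deduce that the contribution of any compact fixed component is obtained from weighted Euler characteristics by polynomial interpolation. For virtual Vafa-Witten invariants one can use Milnor fibres in the moduli space of Higgs sheaves.
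\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section*{Introduction}
Let $N$ be a quasi-projective scheme with a linearised action of $\T:=\C^*$ and an equivariant symmetric obstruction theory $\EE\to\LL_N$. We assume that the symmetric form has a {\em weight} $w\in\Z$. That is, it is an equivariant isomorphism\footnote{The basic example is the critical locus of a function $f$ with $f(\lambda x)=\lambda^wf(x)$.}
$$
\EE^\vee[1]\ \cong\ \EE\otimes\ft^w,
$$
where $\ft$ is the standard representation. Put $t:=c_1(\ft)$. There are two ways to move the virtual cycle to the fixed locus $M:=N^\T$,
\begin{equation}\label{two}
[N]^{\vir}_\T\ :=\ \left\{\frac{[M]^{\vir}}{e_\T(\mathsf N^{\vir})}\right\}_{t=0}
\quad\text{and}\quad [N]^{\vir}_\sigma\ \in\ A_0(M).
\end{equation}
The first is the constant term of the Graber-Pandharipande class \cite{GP}. The second is the Kiem-Li cycle \cite{KL} of the cosection $\sigma:\Omega_N\to\cO_N$ given by the vector field of the action.

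When $w=0$ the two agree \cite{CKL}, and their degree is a weighted Euler characteristic; see also \cite{BF2}. When $w\neq0$ they can differ. Jiang-Thomas \cite{JT} showed this for the $(-1)$-shifted cotangent bundle $N$ of a quasi-smooth derived scheme $M$, where $\T$ scales the fibres and $w=1$. For this $N$, Oh \cite[Theorem 1]{Oh} proved
\begin{equation}\label{Oh}
[N]^{\vir}_\T-[N]^{\vir}_\sigma\ =\ p_*[\PP(N)]^{\red},
\end{equation}
with $[\PP(N)]^{\red}$ the reduced cycle of the projectivisation $p:\PP(N)\to M$.

We treat all $N$ as above, and evaluate each of the cycles \eqref{two} separately. In general $N$ is not a cone over $M$, and orbits can both enter and leave $M$. So our completion has two divisors at infinity.

By a {\em weighted cone} over a scheme $B$ with trivial action we mean $E=\Spec\Sym\cF$, where $\cF$ is an equivariant coherent sheaf with no weight zero part. It splits as $E_+\times_BE_-$ according to the signs of the weights. We complete each factor to a weighted projective cone and set
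$$
\pi\ :\ \bE\ :=\ \PP(E_+\oplus\cO_B)\times_B\PP(E_-\oplus\cO_B)\ \longrightarrow\ B.
$$
The divisors at infinity $D_+,D_-$ are $\Q$-Cartier; see Section \ref{sect:completion}.

First take $B=M$, with $\cF$ its conormal sheaf, so that $E$ contains the normal cone of $M\subset N$. The Behrend function $\nu_N$ \cite{Be} has a Verdier specialisation $\nu^{\spe}_N$ on this cone, which we extend by zero to $\bE$. Write $c_*=\sum c_k$ for the Chern-Schwartz-MacPherson class, and $\{\,\cdot\,\}_k$ for the part of dimension $k$.

\begin{Main}\label{main1}
In $A_*(M)[t]$ we have
\begin{align*}
\frac{[M]^{\vir}}{e_\T(\mathsf N^{\vir})}\ &=\ \sum_{k\ge0}\,(-wt)^k\,\pi_*\left\{\frac{c_*(\nu_N^{\spe})}{(1+wD_+)(1-wD_-)}\right\}_k,\\
[N]^{\vir}_\sigma\ &=\ \pi_*\,c_0(\nu_N^{\spe})\ =\ c_0(\nu_N|_M).
\end{align*}
Hence $[N]^{\vir}_\T-[N]^{\vir}_\sigma=w\,\pi_*\beta$, where
$$
\beta\ :=\ \left\{\frac{D_--D_++wD_+D_-}{(1+wD_+)(1-wD_-)}\cap c_*(\nu_N^{\spe})\right\}_0\ \in\ A_0(D_+\cup D_-).
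$$
For a $(-1)$-shifted cotangent bundle, $\beta=[\PP(N)]^{\red}$.
\end{Main}

Thus \eqref{Oh} is the $t^0$ term of the case $N=E$, $D_-=\emptyset$, $w=1$. No compactness is assumed. The right hand sides see the obstruction theory only through the integer $w$.

\smallskip
If $M$ is compact, then $\deg[N]^{\vir}_\sigma$ is the weighted Euler characteristic $e(N,\nu_N)$ \cite{Ji}. Our second result expresses $\deg[N]^{\vir}_\T$ by weighted Euler characteristics of open subsets of $N$ itself.

Suppose $h:N\to E$ is a proper equivariant map to a weighted cone over a projective scheme $B$ with an ample line bundle $A$. For $d_+>0>d_-$, let $\cR_{d_\pm}$ be the coherent sheaf on $B$ of functions of weight $d_\pm$ on $E_\pm$. Call $(m,d_+,d_-)$ {\em admissible} if $d_\pm$ are divisible by all the weights of $\cF$, and $A^m$ and $A^m\otimes\cR_{d_\pm}$ are globally generated. For such a triple pick general sections
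$$
f_\pm\in H^0(B,A^m\otimes\cR_{d_\pm}),\qquad s_\pm\in H^0(B,A^m),
$$
and view all four as sections of the pullback of $A^m$ to $N$.

\begin{Main}\label{main2}
There is a unique polynomial $P$ such that
$$
P(m,d_+,d_-)\ =\ e\big(\{f_+\ne s_+\}\cap\{f_-\neq s_-\},\ \nu_N\big)
$$
for all admissible triples. It satisfies
$$
\deg\,[N]^{\vir}_\T\ =\ P(0,w,w),\qquad \deg\,[N]^{\vir}_\sigma\ =\ P(0,0,0).
$$
For arbitrary $N$, each compact connected component of $M$ has an invariant open neighbourhood which contains no other fixed points and admits such a map $h$. So these formulae compute the contribution of every compact component.
\end{Main}

The statement is simplest when $B$ is a point and the weights are positive. For example, let $N$ be the moduli space of Gieseker stable Higgs sheaves of rank $r$ on a smooth polarised surface, with fixed determinant and $c_2$ and with trace-free Higgs field. Assume that there are no strictly semistables. Tanaka-Thomas \cite{TT1} define the Vafa-Witten invariant $\mathsf{VW}=\deg[N]^{\vir}_\T$ and its Behrend variant $\mathsf{vw}=e(N,\nu_N)$.

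\begin{Cor}
Let $d>0$ be divisible by $2,\dots,r$, and let $f:N\to\C$ be the pullback of a general polynomial of weight $d$ on the Hitchin base. Then
$$
P(d)\ =\ e(N,\nu_N)-e\big(f^{-1}(1),\nu_N\big)
$$
is a polynomial in $d$, and $\mathsf{VW}=P(1)$, $\mathsf{vw}=P(0)$.
\end{Cor}

\begin{Rmk}
Suppose $N$ is the $(-1)$-shifted cotangent bundle of the zero locus of a section of a vector bundle on a smooth variety. Then Theorem \ref{main1} is a formula for the Milnor class. Formulae of this kind are due to Parusi\'nski-Pragacz \cite{PP} for hypersurfaces, to Sch\"urmann \cite{Sc} and Callejas-Bedregal--Morgado--Seade \cite{CMS} for regular sections, and to Aluffi \cite{Al2} for arbitrary sections. In another direction, Janda-Li \cite{JL} decompose virtual cycles on compactifications carrying a $(-1)$-shifted log function, including derived versions of Oh's completion of the $p$-field space. We do not put an obstruction theory on $\bE$. Nor do we address the quantum Lefschetz theorem of \cite{Oh}, where the obstruction theory is not symmetric.

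We start from Behrend's Lagrangian cone \cite{Be} and Ohmoto's equivariant Chern classes \cite{Ohm}. Identity \eqref{AMSS} below is a form of the relation between characteristic cycles and these classes proved in \cite{AMSS}. Weber \cite{We} studied their localisation using logarithmic resolutions. The passage between Chern classes and Euler characteristics of general divisors is standard; see \cite{Al1}. The new step is Theorem \ref{key}, which replaces equivariant localisation by a non-equivariant class on $\bE$.
\end{Rmk}

\subsection*{Notation}
Schemes are quasi-projective over $\C$, and Chow groups have rational coefficients. A {\em $\T$-scheme} is a scheme with a linearised action, that is, one admitting an equivariant locally closed embedding in the projective space of a representation. A function $f$ has weight $d$ if $f(\lambda x)=\lambda^df(x)$. We often omit pullbacks and fundamental classes.

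For a $\T$-scheme $X$, pushforward from $X^\T$ becomes an isomorphism once $t$ is inverted \cite{EG}. Its inverse gives
$$
\loc\ :\ A^\T_*(X)\ \longrightarrow\ A_*(X^\T)[t,t^{-1}],
$$
which commutes with proper pushforward. If $X$ is smooth, then $\loc(\gamma)=\sum_F\gamma|_F/e_\T(N_{F/X})$, summed over the fixed components. The theorem of \cite{GP} reads $\loc\,[N]^{\vir}=[M]^{\vir}/e_\T(\mathsf N^{\vir})$. The facts we need about $c_*$ and its equivariant lift $c^\T_*$ are listed in Appendix \ref{app}.

\tableofcontents

\section{Symmetric obstruction theories and cosections}
We recall the structure of the obstruction cone and the definition of the Kiem-Li cycle. In Section \ref{sect:setup} we pass to blowups on which both localisations come from Euler classes.

\subsection*{The obstruction cone}
Choose an equivariant locally free resolution $\EE^\vee=\{V_0\to V_1\}$. The Behrend-Fantechi cone $C\subset V_1$ \cite{BF1} is invariant, and $[N]^{\vir}=0^!_{V_1}[C]\in A_0^\T(N)$. The symmetric form gives an equivariant surjection
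$$
V_1\ \longrightarrow\ h^1(\EE^\vee)\ \cong\ \Omega_N\otimes\ft^w.
$$
For a closed subvariety $Z\subset N$ with smooth locus $Z^\circ$, let $C_Z\subset V_1$ be the closure of the kernel of $V_1|_{Z^\circ}\to\Omega_{Z^\circ}$. By \cite[Theorem 4.9, Corollary 4.15]{Be} there are distinct subvarieties $Z_i$ and integers $m_i>0$ such that\footnote{Behrend embeds $N$ in a smooth scheme $S$ and shows that the corresponding cone $C'\subset\Omega_S|_N$ is a sum of conormal varieties. Locally there is a surjection of bundles $\Omega_S|_N\oplus V_0\to V_1$ over $\Omega_N$, under which $C$ pulls back to $C'\times_NV_0$ \cite[Section 2]{Be}. So his statement is equivalent to \eqref{cone}.}
\begin{equation}\label{cone}
[C]\ =\ \sum_i m_i[C_{Z_i}],\qquad \nu_N\ =\ \sum_i(-1)^{\dim Z_i}m_i\Eu_{Z_i}.
\end{equation}
Here $\Eu$ is the local Euler obstruction. Each $Z_i$ is invariant since $\T$ is connected.

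\subsection*{Cosection localisation}
The cosection induces a map $\sigma:V_1\to\cO_N$, which is onto exactly over $N\smallsetminus M$. By \cite[Sections 2 and 3]{KL},
$$
[N]^{\vir}_\sigma\ =\ \sum_im_i\,0^!_\sigma[C_{Z_i}],
$$
where $0^!_\sigma$ is computed as follows. If $Z\subset M$, then $0^!_\sigma[C_Z]=0^!_{V_1|_M}[C_Z]$. Otherwise take any proper birational $g:Y\to Z$ such that $g^*\sigma$ has image $\cO_Y(-G)$ for a Cartier divisor $G$. Let $V'\subset g^*V_1$ be the kernel, and let $\widetilde C\subset V'$ map birationally onto $C_Z$. Then
$$
0^!_\sigma[C_Z]\ =\ -(g|_G)_*\big(G\cdot0^!_{V'}[\widetilde C]\big)\ \in\ A_0(M).
$$

\subsection{Set-up}\label{sect:setup}
On the Nash blowup of $Z_i$, the pullback of $\Omega_{Z_i}$ modulo torsion is an equivariant bundle $Q_i$ of rank $\dim Z_i$. The vector field of the action is invariant and tangent to $Z_i$, so it defines an equivariant map $Q_i\to\cO$.

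If $Z_i\subset M$, let $g_i:Y_i\to Z_i$ be the Nash blowup. Otherwise, let $Y_i$ be its further blowup along the image of $Q_i\to\cO$. In that case there is an equivariant exact sequence of bundles
\begin{equation}\label{KQ}
0\longrightarrow K_i\longrightarrow Q_i\longrightarrow\cO_{Y_i}(-G_i)\longrightarrow0,
\end{equation}
where $G_i$ is an invariant divisor lying over $M$. For $u\in\Z$ put
$$
\Lambda(u)\ :=\ \sum_im_i\,g_{i*}\,e_\T(Q_i\otimes\ft^u)\ \in\ A^\T_0(N).
$$

\begin{Lemma}\label{Euler}
We have $[N]^{\vir}=\Lambda(w)$ and $[N]^{\vir}_\sigma=\{\loc\Lambda(0)\}_{t=0}$.
\end{Lemma}
\begin{proof}
The kernel $\widetilde C_i$ of the equivariant surjection $g_i^*V_1\to Q_i\otimes\ft^w$ is a subbundle, and it maps properly and birationally onto $C_{Z_i}$. Its intersection with the zero section is the Euler class of the quotient. With \eqref{cone} this gives the first formula.

For the second we compare term by term. If $Z_i\subset M$, then $\T$ acts trivially on $Y_i$ and $Q_i$, and both terms are $g_{i*}e(Q_i)$. Otherwise $V'/\widetilde C_i\cong K_i$, so
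$$
0^!_\sigma[C_{Z_i}]\ =\ -g_{i*}\big(e(K_i)\cap[G_i]\big).
$$
This is the value at $t=0$ of $-g_{i*}\big(e_\T(K_i)\cap[G_i]\big)\in A_0^\T(M)$. By \eqref{KQ} the latter pushes forward to $g_{i*}e_\T(Q_i)\in A_0^\T(N)$, so it equals $\loc g_{i*}e_\T(Q_i)$.
\end{proof}

\section{Interpolation between the localisations}
In this section we attach a polynomial to each invariant constructible function. For the Behrend function, two of its values give the cycles \eqref{two}.

\subsection{The polynomial of a constructible function}
We will repeatedly reduce to smooth varieties in the following way.

\begin{Lemma}\label{gen}
Let $X'$ be an invariant open subset of a $\T$-scheme $X$. Every invariant constructible function on $X$ vanishing outside $X'$ is an integral combination of functions $g_*\one_{Y\smallsetminus\Delta}$. Here $Y$ is a smooth connected $\T$-scheme, $g:Y\to X$ is proper and equivariant, and $\Delta=g^{-1}(X\smallsetminus X')$ is a simple normal crossing divisor, possibly empty.
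\end{Lemma}
\begin{proof}
An irreducible component $Z$ of the closure of the support is invariant and meets $X'$. Let $g:Y\to Z$ be an equivariant log resolution of $(Z,Z\smallsetminus X')$. The function $g_*\one_{Y\smallsetminus\Delta}$ vanishes outside $Z\cap X'$ and is generically $1$ on $Z$. Subtract a suitable multiple and use noetherian induction.
\end{proof}

\begin{Lemma}\label{poly}
For an invariant constructible function $\phi$ on a $\T$-scheme $X$, the class $\loc c_*^\T(\phi)$ is a polynomial in $t^{-1}$ with constant term $c_*(\phi|_{X^\T})$.
\end{Lemma}
\begin{proof}
By Lemma \ref{gen} with $X'=X$, we may take $\phi=g_*\one_Y$. Then
\begin{equation}\label{smooth}
\loc c^\T_*(\phi)\ =\ \sum_{F\subset Y^\T}g_*\bigg(c(T_F)\prod_j\Big(1+\frac1{a_jt+x_j}\Big)\bigg),
\end{equation}
where $a_jt+x_j$ are the equivariant Chern roots of $N_{F/Y}$. Since $a_j\ne0$, this is a polynomial in $t^{-1}$ with constant term $c_*(g_*\one_{Y^\T})$. For $x\in X^\T$ the fibre $g^{-1}(x)$ has the same Euler characteristic as its fixed locus. Hence $g_*\one_{Y^\T}=\phi|_{X^\T}$.
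\end{proof}

\begin{Def}
We define $I_\phi(u)\in A_*(X^\T)[u]$ by substituting $t^{-1}=-u$ in $\loc c^\T_*(\phi)$.
\end{Def}

Both $\loc$ and $c_*^\T$ commute with any proper equivariant map $h$. So
\begin{equation}\label{push}
h_*I_\phi\ =\ I_{h_*\phi},\qquad I_\phi(0)\ =\ c_*(\phi|_{X^\T}).
\end{equation}
The ideal of $X^\T$ is locally generated by functions of nonzero weight. Thus its conormal sheaf has no weight zero part, and the fixed locus of its normal cone is again $X^\T$.

\begin{Lemma}\label{special}
The specialisation $\phi^{\spe}$ to the normal cone of $X^\T$ satisfies $I_{\phi^{\spe}}=I_\phi$.
\end{Lemma}
\begin{proof}
The specialisation map $\spe$ on equivariant Chow groups takes a class pushed forward from $X^\T$ to the same class pushed forward from the zero section. Therefore $\loc\circ\,\spe=\loc$. Now apply \eqref{Verdier}.
\end{proof}

\subsection{The Behrend function}
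\begin{Prop}\label{values}
We have
$$
\frac{[M]^{\vir}}{e_\T(\mathsf N^{\vir})}\ =\ \sum_k(-wt)^k\{I_{\nu_N}(w)\}_k,\qquad [N]^{\vir}_\sigma\ =\ \{I_{\nu_N}(0)\}_0.
$$
\end{Prop}
\begin{proof}
For a bundle $Q$ of rank $n$,
$$
e_\T(Q\otimes\ft^u)\ =\ (-1)^n\sum_j(-ut)^jc^\T_{n-j}(Q^*).
$$
So \eqref{cone} and the equivariant version of \eqref{Mather} give
\begin{equation}\label{AMSS}
\Lambda(u)\ =\ \sum_j(-ut)^jc^\T_j(\nu_N).
\end{equation}
By Lemma \ref{poly} we can write $\loc c_*^\T(\nu_N)=\sum_{k,r\ge0}\alpha_{k,r}t^{-r}$ with $\alpha_{k,r}\in A_k(M)$. The term $\alpha_{k,r}t^{-r}$ has dimension $k+r$. Hence
$$
\loc\Lambda(u)\ =\ \sum_{k,r}(-ut)^{k+r}\alpha_{k,r}t^{-r}\ =\ \sum_k(-ut)^k\{I_{\nu_N}(u)\}_k.
$$
Put $u=w$ and $u=0$, and use Lemma \ref{Euler}.
\end{proof}

\section{Chern classes on the projective completion}\label{sect:completion}
Let $E=\Spec\Sym\cF$ be a weighted cone over $B$, so that $E^\T=B$. We compute $I_\phi$ for functions on $E$, first by a non-equivariant class on $\bE$ and then by Euler characteristics.

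\subsection{The two divisors at infinity}
Grade the algebra $\cR_\pm$ of functions on $E_\pm$ by the absolute value of the weight. Adjoin a variable $z_\pm$ of degree one, fixed by $\T$, and set
$$
\PP(E_\pm\oplus\cO_B)\ :=\ \Proj\cR_\pm[z_\pm].
$$
Let $\ell>0$ be a common multiple of the weights of $\cF$. Then $\cO(\ell)$ is a relatively ample equivariant line bundle, so the fibre product $\bE$ is a $\T$-scheme. On $\bE$ we put
$$
D_\pm\ :=\ \tfrac1\ell\operatorname{div}(z_\pm^\ell).
$$
The complement of $D_+\cup D_-$ is $E$.

We linearise the line bundle of an invariant effective divisor so that its canonical section is invariant, and write $D^\T_\pm$ for the resulting equivariant classes. Near a point of $D_\pm$, the Cartier divisor $\ell D_\pm$ has equation $z_\pm^\ell/x^{\ell/|a|}$, for a local section $x$ of $\cF$ of weight $a$ with $\pm a>0$. This equation has weight $\mp\ell$. So at a fixed point $y$,
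\begin{equation}\label{weights}
D^\T_\pm|_y\ =\ \mp t\ \text{ if }y\in D_\pm,\qquad D_\pm^\T|_y\ =\ 0\ \text{ if }y\notin D_\pm.
\end{equation}

\begin{Thm}\label{key}
Let $\phi$ be an invariant constructible function on $E$, and let $\overline\phi$ be its extension by zero to $\bE$. Then
$$
I_\phi(u)\ =\ \pi_*\left(\frac{c_*(\overline\phi)}{(1+uD_+)(1-uD_-)}\right)\ \in\ A_*(B)[u].
$$
\end{Thm}
\begin{proof}
By Lemma \ref{gen} we may assume $\overline\phi=g_*\one_{Y\smallsetminus\Delta}$, where $g:Y\to\bE$ and $\Delta=g^{-1}(D_+\cup D_-)$. The components $\Delta_j$ of $\Delta$ are invariant. On $Y$ consider
$$
\Theta\ :=\ c^\T\big(T_Y(-\log\Delta)\big),\qquad
\gamma\ :=\ \frac{1+ut}{\big(1+u(t+D_+^\T)\big)\big(1+u(t-D^\T_-)\big)},
$$
with $\gamma$ expanded as a power series in $u$. Put
$$
\Gamma\ :=\ (\pi g)_*(\gamma\,\Theta)\ \in\ A_*(B)[t][[u]].
$$
By \eqref{snc}, the coefficient of $t^0$ in $\Gamma$ is the right hand side of the theorem. We compute it a second time by localising each coefficient of $u$:
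$$
\Gamma\ =\ \sum_{F\subset Y^\T}(\pi g)_*\left(\frac{\gamma|_F\ \Theta|_F}{e_\T(N_{F/Y})}\right).
$$
The weight of a line bundle is constant on a fixed component $F$. So by \eqref{weights}, $F$ either lies in $g^{-1}(D_+)$ or is disjoint from it, and likewise for $D_-$. Let $b\in\{0,1,2\}$ be the number of these two divisors containing $F$.

\smallskip
{\em Components with $b=0$.} These are the fixed components of $Y\smallsetminus\Delta$, which is proper over $E$. On them $\gamma=(1+ut)^{-1}$ and $\Theta=c^\T(T_Y)$. So together they contribute
$$
\loc c_*^\T(\phi)\cdot\sum_{r\ge0}(-ut)^r.
$$
By Lemma \ref{poly}, its coefficient of $t^0$ is $I_\phi(u)$.

\smallskip
{\em Components with $b\geq1$.} We show that these contribute only negative powers of $t$. By \eqref{weights}, the factor $1+u(t\pm D_\pm^\T)$ restricts on $F$ to a class independent of $t$ if $g(F)\subset D_\pm$. Otherwise it restricts to $1+ut$. Hence $\gamma|_F$ has degree at most $b-1$ in $t$.

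Let $k$ be the number of $j$ for which $\cO(\Delta_j)|_F$ has nonzero weight. Each of $g^*D_+$ and $g^*D_-$ is a nonnegative combination of the $\Delta_j$. So if $g(F)\subset D_+$, some $\cO(\Delta_j)|_F$ has negative weight. If $g(F)\subset D_-$, some $\cO(\Delta_j)|_F$ has positive weight. Since the signs are opposite, $k\ge b$.

In equivariant $K$-theory,
$$
T_Y(-\log\Delta)\ =\ T_Y-\sum_j\big(\cO(\Delta_j)-\cO\big).
$$
Let $n$ be the codimension of $F$. The moving part of the bundle $T_Y(-\log\Delta)|_F$ then has rank $n-k$, so $\Theta|_F$ has degree at most $n-k$ in $t$. On the other hand $1/e_\T(N_{F/Y})$ involves only powers $t^i$ with $i\le-n$. The exponents of $t$ in the contribution of $F$ are therefore at most
$$
(b-1)+(n-k)-n\ \le\ -1.\qedhere
$$
\end{proof}

\subsection{Euler characteristics}
Now suppose $B$ is projective with an ample line bundle $A$. We also write $A$ for its first Chern class.

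\begin{Prop}\label{sections}
Let $\phi$ be a constructible function on $E$. For admissible $(m,d_+,d_-)$ and general $f_\pm,s_\pm$,
$$
e\big(\{f_+\ne s_+\}\cap\{f_-\ne s_-\},\phi\big)\ =\ \int_{\bE}\frac{c_*(\overline\phi)}{(1+mA+d_+D_+)(1+mA-d_-D_-)}\,.
$$
\end{Prop}
\begin{proof}
The expressions $f_\pm-s_\pm z_\pm^{|d_\pm|}$ form a space of sections of $A^m(|d_\pm|D_\pm)$. It has no base points away from $D_\pm$, because $A^m$ is globally generated. It has none on $D_\pm$, because $A^m\otimes\cR_{d_\pm}$ is globally generated and $\cR_{d_\pm}$ contains a power of each homogeneous local generator of $\cR_\pm$. Let $H_\pm\subset\bE$ be the zero loci of general members.

Write $\overline\phi=\sum n_ig_{i*}\one_{Y_i}$ with $Y_i$ smooth and projective. By Bertini's theorem, $g_i^{-1}(H_+)$ and $g_i^{-1}(H_-)$ are smooth transverse divisors, possibly empty, for each $i$. Apply \eqref{snc} on $Y_i$, push forward and sum. This gives
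$$
c_*\big(\overline\phi\cdot\one_{\bE\smallsetminus(H_+\cup H_-)}\big)\ =\ \frac{c_*(\overline\phi)}{(1+H_+)(1+H_-)}\,.
$$
Now take degrees.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}
\subsection{The comparison}
Let $E$ be the weighted cone defined by the conormal sheaf of $M\subset N$. Lemma \ref{special} and Theorem \ref{key} give
$$
I_{\nu_N}(u)\ =\ \pi_*\left(\frac{c_*(\nu_N^{\spe})}{(1+uD_+)(1-uD_-)}\right).
$$
With Proposition \ref{values} and \eqref{push}, this proves the first two formulae of Theorem \ref{main1}. The formula for the difference follows from
$$
1-(1+wD_+)(1-wD_-)\ =\ w\,(D_--D_++wD_+D_-).
$$
The next result completes the proof of Theorem \ref{main1}.

\begin{Prop}
If $N$ is the $(-1)$-shifted cotangent bundle of $M$, then $\beta=[\PP(N)]^{\red}$ in $A_0(\PP(N))$.
\end{Prop}
\begin{proof}
Here $N=E=E_+$ and $w=1$. The deformation to the normal cone is a trivial family and $\nu_N$ is invariant under scaling, so $\nu_N^{\spe}=\nu_N$. Put $D:=D_+=\PP(N)$.

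For $Z_i\not\subset M$ let $W_i\subset D$ be the projectivisation of $Z_i$. By \eqref{cone}, $\nu_N|_{N\smallsetminus M}$ is the pullback of
$$
\psi\ :=\ -\sum_{Z_i\not\subset M}(-1)^{\dim W_i}m_i\Eu_{W_i}.
$$
The open set $\bE\smallsetminus M$ is a line bundle $q$ over $D$, with zero section $D$. On it we have $c_*(q^*\psi\cdot\one_{N\smallsetminus M})=q^*c_*(\psi)$. Indeed by proper pushforward it is enough to check this for the constant function on a smooth base, where it is \eqref{snc}. Therefore
$$
\beta\ =\ -\left\{\frac{c_*(\psi)}{1+D}\right\}_0.
$$

Over $N\smallsetminus M$, the bundle $V_1$, the cone $C$ and the surjection $\sigma:V_1\to\cO\otimes\ft$ descend to $D$, with $\cO\otimes\ft$ becoming $\cO_D(D)$. As the quotient map is smooth, $C$ descends to the Behrend-Fantechi cone of $D$. By definition \cite[Definition 3.1]{Oh}, the reduced cycle is the intersection of this cone with the zero section of $\ker\sigma$.

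The Nash blowup $\mu_i:\widetilde W_i\to W_i$ pulls back to that of $Z_i\smallsetminus M$. Its Nash cotangent bundle $Q_i'$ pulls back to the kernel $K_i$ in \eqref{KQ}. So, as in Lemma \ref{Euler}, the component $C_{Z_i}$ contributes
$$
\mu_{i*}\,e\big(Q'_i(D)\big)\ =\ (-1)^{\dim W_i}\left\{\frac{c_*(\Eu_{W_i})}{1+D}\right\}_0.
$$
Summing with multiplicities $m_i$ gives $\beta$.
\end{proof}

\subsection{The interpolation formula}
Let $h:N\to E$ be as in Theorem \ref{main2}, and put $\phi:=h_*\nu_N$. For open $U\subset E$ we have $e(h^{-1}U,\nu_N)=e(U,\phi)$. So the right hand side of Proposition \ref{sections} is a polynomial $P$ with the required values. For each pair $d_\pm$ satisfying the divisibility condition, all large $m$ are admissible. Hence the admissible triples are Zariski dense and $P$ is unique.

The fixed locus $M$ is compact, being closed in $h^{-1}(B)$. By Theorem \ref{key} and \eqref{push},
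$$
P(0,u,u)\ =\ \deg I_\phi(u)\ =\ \deg I_{\nu_N}(u).
$$
Proposition \ref{values} now gives the two degrees. Both cycles \eqref{two} are compatible with restriction to invariant open sets. So the last assertion of Theorem \ref{main2} follows from the next lemma.

\begin{Lemma}
Let $F$ be a compact connected component of the fixed locus of a $\T$-scheme $N$. There are an invariant open $U\subset N$ with $U^\T=F$ and a finite equivariant map from $U$ to a weighted cone over a projective space.
\end{Lemma}
\begin{proof}
Let $N'$ be the closure of $N$ in an equivariant projective embedding. Twist the linearisation so that $\cO(1)|_F$ has weight zero. The set
$$
Z\ :=\ (N'\smallsetminus N)\cup(N^\T\smallsetminus F)
$$
is closed, invariant and disjoint from the closed set $F$. For $n\gg0$ the map $H^0(N',\cI_Z(n))\to H^0(F,\cO(n))$ is onto, and it stays onto after taking invariants. So there are invariant sections $s_0,\dots,s_k$ of $\cO(n)$ which vanish on $Z$ and have no common zero on $F$.

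Let $U\subset N$ be the union of the affine open sets $\{s_i\ne0\}$. Then $U^\T=F$, and the $s_i$ define an invariant affine morphism $\rho:U\to\PP^k$. Decompose $\mathcal A:=\rho_*\cO_U=\bigoplus\mathcal A_j$ by weights, and let $\cI$ be the ideal generated by the $\mathcal A_j$ with $j\ne0$. The quotient $\mathcal A/\cI=\rho_*\cO_F$ is coherent since $F$ is compact. Moreover
$$
\cI\ =\ \sum_{j\ne0}\mathcal A_j+\sum_{j\neq0}\mathcal A_j\mathcal A_{-j}
$$
lies in the $\cO_{\PP^k}$-subalgebra $\mathcal A'$ generated by these $\mathcal A_j$. Hence $\mathcal A$ is finite over $\mathcal A'$.

On each standard affine chart choose finitely many algebra generators of $\mathcal A$ and monic equations for them over $\mathcal A'$. All the coefficients lie in the subalgebra generated by a single graded coherent subsheaf $\cF\subset\bigoplus_{j\ne0}\mathcal A_j$. Then $U\to\Spec\Sym\cF$ is finite.
\end{proof}

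\begin{proof}[Proof of the Corollary]
Let $S$ be the surface. The moduli space $N$ is a $\T$-scheme under scaling of the Higgs field. Its symmetric obstruction theory has weight $1$ \cite{TT1,Th}. The Hitchin map
$$
h\ :\ N\ \longrightarrow\ E\ =\ \bigoplus_{i=2}^rH^0(S,K_S^i)
$$
is proper \cite{Si,Yo}, and it is equivariant when the $i$th summand has weight $i$. Apply Theorem \ref{main2} with $B$ a point. Then $f_-=0$ and $s_\pm$ are nonzero constants, so $P$ depends only on $d=d_+$. Take $f=f_+/s_+$.
\end{proof}

\begin{Rmk}
The form must have a weight for such formulae to exist. Take $N=\C^2$ with the scaling action, and with obstruction bundle $\cO\otimes(\ft^{b_1}\oplus\ft^{b_2})$. Forgetting the action, this is the same symmetric obstruction theory for all $b_1,b_2$. But $\deg[N]^{\vir}_\T=b_1b_2$.
\end{Rmk}

\subsection{Examples}
Let $N\subset\C^3$ be the critical locus of $xyz$, where the coordinates have weights $a,b>0>c$. So $w=a+b+c$, $N$ is the union of the axes, and $\nu_N\equiv-1$. Counting the points removed from each axis gives
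$$
P\ =\ -1+\frac{d_+}a+\frac{d_+}b+\frac{d_-}c\,.
$$
At $d_\pm=w$ this is $(w-a)(w-b)(w-c)/abc$, which is indeed the Graber-Pandharipande contribution of the origin.

\smallskip
For a second example, let $G\subset SL_3(\C)$ be a finite group acting freely on $\C^3\smallsetminus0$. Let $\T$ act with positive weights $a,b,c$, commuting with $G$. For a representation $R$ of $G$, let $N_R$ be the Hilbert scheme of finite $G$-invariant subschemes of $\C^3$ with $H^0(\cO)\cong R$. It is the critical locus of the trace potential $\operatorname{tr}(X_1[X_2,X_3])$ on a smooth space of framed quiver representations, so $w=a+b+c$. Write $\mathsf M(q)=\prod_{n\geq 1}(1-q^n)^{-n}$. We claim that
$$
\frac{\sum_R\deg[N_R]^{\vir}_\T\,q^R}{\sum_R\deg[N_R]^{\vir}_\sigma\,q^R}\ =\ \mathsf M\big(-q^{\C[G]}\big)^{-\frac{(a+b+c)(ab+bc+ca)}{|G|\,abc}}.
$$

Put $X:=\C^3/G$. Let $h:N_R\to\Sym^{\dim R}X$ be the Hilbert-Chow map and $\delta:X\to\Sym^{\dim R}X$ the diagonal. Define invariant constructible functions $b_R$ on $X$ by
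$$
\sum_{R\ne0}b_R(x)q^R\ :=\ \log\mathsf Z_x,\qquad \mathsf Z_x\ :=\ \sum_R(h_*\nu_{N_R})(\delta x)\,q^R.
$$
Near a disjoint union of invariant subschemes, the Hilbert scheme is \'etale locally a product, and the Behrend function is multiplicative. Comparing values at each point, we get
$$
\sum_Rq^R\,h_*\nu_{N_R}\ =\ \exp\Big(\sum_{R\ne0}q^R\,\delta_*b_R\Big).
$$
Here functions are multiplied by pushing their exterior product forward along the finite addition maps of the symmetric powers.

Each symmetric power has a single fixed point. By \eqref{smooth} and \eqref{push}, the map $\phi\mapsto I_\phi\in\Q[u]$ respects this multiplication. For $x\ne0$ we have $\mathsf Z_x=\mathsf M(-q^{\C[G]})$ by \cite{BF2}. Also $|G|\one_{X\smallsetminus0}$ is the pushforward of $\one_{\C^3}-\one_0$. Therefore
$$
\sum_R\deg I_{\nu_{N_R}}(u)\,q^R\ =\ \mathsf Z_0\cdot\mathsf M\big(-q^{\C[G]}\big)^{\frac1{|G|}\left((1-\frac ua)(1-\frac ub)(1-\frac uc)-1\right)}.
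$$
The claim follows by comparing $u=w$ with $u=0$. For trivial $G$ we have $\mathsf Z_0=\mathsf M(-q)$. Then $u=w$ recovers the degree zero vertex $\mathsf M(-q)^{-(a+b)(b+c)(c+a)/abc}$ of \cite{MNOP} from weighted Euler characteristics alone.

\appendix
\section{Chern-Schwartz-MacPherson classes}\label{app}
For a constructible function $\phi:X\to\Z$ we put $e(X,\phi):=\sum_nn\,e(\phi^{-1}(n))$. Its pushforward by $g$ is $(g_*\phi)(y):=e(g^{-1}(y),\phi)$.

\subsection*{Known results}\

\smallskip
{\bf 1.} There is a homomorphism $c_*$ from constructible functions on $X$ to $A_*(X)$ which commutes with proper pushforward \cite{Mac}, \cite[Example 19.1.7]{Fu}. Let $Z\subset X$ be a closed subvariety, with Nash blowup $\mu:\widetilde Z\to Z$ and Nash cotangent bundle $Q$. Then
\begin{equation}\label{Mather}
c_*(\Eu_Z)\ =\ \mu_*\big(c(Q^*)\cap[\widetilde Z]\big).
\end{equation}
In particular $c_*(\one_Y)=c(T_Y)$ for smooth $Y$, and $\deg c_0(\phi)=e(X,\phi)$ for projective $X$.

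\smallskip
{\bf 2.} Let $\Delta=\sum\Delta_j$ be a simple normal crossing divisor in a smooth variety $Y$. Adjunction and inclusion-exclusion give
\begin{equation}\label{snc}
c_*(\one_{Y\smallsetminus\Delta})\ =\ \frac{c(T_Y)}{\prod_j(1+\Delta_j)}\ =\ c\big(T_Y(-\log\Delta)\big).
\end{equation}

\smallskip
{\bf 3.} For an invariant function $\phi$ on a $\T$-scheme $X$, Ohmoto \cite{Ohm} constructs a lift $c^\T_*(\phi)=\sum_{j\ge0}c_j^\T(\phi)$ of $c_*(\phi)$, with $c_j^\T(\phi)\in A_j^\T(X)$. It commutes with proper equivariant pushforward. For invariant $Z$ it satisfies \eqref{Mather} with equivariant Chern classes. On the approximation
$$
X_n\ :=\ X\times^\T(\C^{n+1}\smallsetminus0)\ \longrightarrow\ \PP^n
$$
it is represented by $c(T_{\PP^n})^{-1}\cap c_*(\phi_n)$, where $\phi_n$ is the function induced by $\phi$.

\smallskip
{\bf 4.} Let $F\subset X$ be a closed subscheme, and let $\mathcal M\to\C$ be the deformation to its normal cone. So $\mathcal M_0=C_{F/X}$ and $\mathcal M_\delta=X$ for $\delta\ne0$. The specialisation of $\phi$ is the constructible function
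$$
\phi^{\spe}(x)\ :=\ e\big(B_\epsilon(x)\cap\mathcal M_\delta,\ \phi\big),\qquad x\in C_{F/X},\quad0<|\delta|\ll\epsilon\ll1.
$$
Let $\spe:A_*(X)\to A_*(C_{F/X})$ be the map $[Z]\mapsto[C_{Z\cap F/Z}]$ of \cite[Section 5.2]{Fu}. Verdier \cite{Ve} proved $c_*(\phi^{\spe})=\spe\,c_*(\phi)$; see \cite{Ke,Sc} for Chow groups.

Suppose $F$ and $\phi$ are invariant. The fibration $X_n\to\PP^n$ is Zariski locally trivial, so $C_{F_n/X_n}=(C_{F/X})_n$ and $(\phi_n)^{\spe}=(\phi^{\spe})_n$. Verdier's theorem for $F_n\subset X_n$ therefore gives
\begin{equation}\label{Verdier}
c_*^\T(\phi^{\spe})\ =\ \spe\,c^\T_*(\phi).
\end{equation}

\end{document}
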